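\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{cor*}{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\delb}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

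\title{Rigidity of stable Hamiltonian structures in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A stable Hamiltonian structure $(\omega,\lambda)$ carries two closed 2-forms, $\omega$ and $d\lambda$, which are preserved by the holonomy of its Reeb flow. From dimension five on, this pair can be rigid. We use this to show that Morse--Bott stable Hamiltonian structures are not $C^1$-dense in any dimension $\ge 5$, in contrast with a theorem of Cieliebak and Volkov in dimension three. We also exhibit a stable homotopy class on a closed 7-manifold all of whose Reeb flows are Anosov. As a consequence, the $h$-principle for stable homotopies fails.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Symplectic field theory counts holomorphic curves in manifolds whose ends are modelled on \emph{stable Hamiltonian structures} \cite{EGH}\cite{BEHWZ}. On a closed oriented manifold $Y$ of dimension $2n+1$, such a structure consists of a closed 2-form $\omega$ and a 1-form $\lambda$ such that
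\begin{itemize}
\item[a)] $\lambda\wedge\omega^n>0$,
\item[b)] $\ker\omega\subset\ker d\lambda$.
\end{itemize}
(See \S\ref{subsec:defs} for the terminology used below.) Contact forms and symplectic mapping tori are the standard examples.

Condition b) is not open, and this makes stable Hamiltonian structures hard to deform. Their topology was first studied systematically by Cieliebak and Volkov \cite{CV}, mostly in dimension three. Two of the basic questions of the subject are the following.
\begin{itemize}
\item[(Q1)] Can every stable Hamiltonian structure be approximated by Morse--Bott ones?
\item[(Q2)] If two stable Hamiltonian structures are homotopic as Hamiltonian structures, are they homotopic through stable ones?
\end{itemize}
The first question matters because the compactness theorem of \cite{BEHWZ} assumes the Morse--Bott condition. In dimension three the answer is positive, for the $C^1$-topology \cite{CV}. The smaller class of non-degenerate structures is not $C^2$-dense, by \cite{CV} in dimension three and by work of Cardona and Gironella \cite{CG} in higher dimensions. The second question asks for an $h$-principle. It has been approached with holomorphic curves: through symplectic field theory in \cite{CV}, and through Rabinowitz Floer homology in \cite{CFPa}, which obstructs \emph{tame} stable homotopies of hypersurfaces. As far as we are aware, (Q1) was open in all dimensions $\ge5$, and no unconditional answer to (Q2) was known.

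Our starting point is an idea of Kirchhoff-Lukat and Zambon \cite{KLZ}, from their work on coisotropic branes. A brane structure on a hypersurface is a second closed 2-form $F$ with the same kernel as $\omega$, such that $\omega^{-1}\circ F$ is a transverse complex structure \cite{KO}. They observe that the return map of a hypersurface close to $N\times S^1$ must preserve this complex structure. When $N$ is a K3 surface, the return map is therefore the identity \cite[\S3]{KLZ}. A stabilizing form also provides a second invariant 2-form, namely $F=d\lambda$. It obeys no algebraic equation, but the presence of non-real eigenvalues of $\omega^{-1}\circ d\lambda$ is an \emph{open} condition. Hence the rigidity caused by such eigenvalues cannot be removed by a perturbation.

\bigskip
\noindent\textbf{Main results}

Our first result answers (Q1) negatively in every dimension $\ge 5$. We call a stable Hamiltonian structure \emph{robustly non-Morse--Bott} if it has a $C^1$-neighbourhood containing no Morse--Bott stable Hamiltonian structure.

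\begin{itemize}
\item In \S\ref{sec:nearby} we construct such structures by a local modification:

\begin{thm*}[Theorem \ref{thm:MB} and Corollary \ref{cor:MB}]
Let $\lambda$ be a contact form on a closed manifold of dimension $2n+1\ge5$. Then $(d\lambda,\lambda)$ is stably homotopic to a robustly non-Morse--Bott structure. For the standard contact form on $S^{2n+1}$, the latter can be chosen arbitrarily $C^\infty$-close to $(d\lambda,\lambda)$.
\end{thm*}
\end{itemize}

Our second result concerns arbitrarily long stable homotopies, and answers (Q2) negatively.

\begin{itemize}
\item In \S\ref{sec:global} we find a stable homotopy class within which the dynamics cannot change:

\begin{thm*}[Theorem \ref{thm:rigid}]
Let $Y^7$ be the unit tangent bundle of a compact complex hyperbolic surface with $b_1=0$. There is a stable Hamiltonian structure on $Y$ such that every structure stably homotopic to it has an Anosov Reeb flow.
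\end{thm*}

\item As a Hamiltonian structure, it can be deformed to one all of whose orbits are closed. This yields:

\begin{cor*}[Corollary \ref{cor:hprinciple}]
There are two stable Hamiltonian structures on $Y^7$ which are homotopic through cohomologous Hamiltonian structures, but are not stably homotopic.
\end{cor*}
\end{itemize}

The proofs use no holomorphic curve invariants. The first theorem is about small perturbations of the pair $(\omega,\lambda)$; we do not decide whether every stable homotopy class contains \emph{some} Morse--Bott structure. The second theorem is proved in dimension seven only.

\bigskip
\noindent\textbf{Notation:} $B_r$ is the open ball of radius $r$ about the origin of $\RR^4=\CC^2$, and $B'_r$ is the corresponding ball in $\RR^{2n-4}$. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=dH$.

\section{Stable Hamiltonian structures}\label{sec:shs}

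We fix the terminology in \S\ref{subsec:defs}, and in \S\ref{subsec:endo} we introduce the transverse endomorphism on which all our arguments rest. The examples of \S\ref{subsec:examples} are the input for the two main theorems.

\subsection{Main definitions}\label{subsec:defs}

Throughout, $Y$ is a closed, connected, oriented manifold of dimension $2n+1$.

\begin{defn}
A \emph{Hamiltonian structure} is a closed 2-form $\omega$ on $Y$ such that $\omega^n$ is nowhere zero. A \emph{stable Hamiltonian structure} (SHS) is a pair $(\omega,\lambda)$, where $\omega$ is a Hamiltonian structure and $\lambda$ is a 1-form with $\lambda\wedge\omega^n>0$ and $\ker\omega\subset\ker d\lambda$.

A \emph{stable homotopy} is a smooth path $(\omega_t,\lambda_t)$, $t\in[0,1]$, of SHS such that the cohomology class $[\omega_t]$ is constant.
\end{defn}

The \emph{Reeb vector field} $R$ is determined by $\iota_R\omega=0$ and $\lambda(R)=1$. Its flow $\varphi^t$ preserves $\omega$ and $\lambda$, hence also a volume form. A differential form is \emph{basic} if it is invariant under the flow and its contraction with $R$ vanishes.

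\begin{defn}\label{def:MB}
An SHS is \emph{Morse--Bott} if for every $T>0$ the set
$$N_T:=\{y\in Y:\varphi^T(y)=y\}$$
is a submanifold, possibly with components of different dimensions, and $T_yN_T=\ker(d\varphi^T_y-\Id)$ at all its points.
\end{defn}

One usually requires in addition that $\omega$ have locally constant rank on $N_T$. Omitting this only strengthens our result.

\subsection{The transverse endomorphism}\label{subsec:endo}

Let $(\omega,\lambda)$ be an SHS. On $Q:=\ker\lambda$ the form $\omega$ is non-degenerate, so we can define
$$A:=\omega^{-1}\circ d\lambda\in\Gamma(\mathrm{End}\,Q),\qquad\text{i.e. }\ d\lambda(v,\cdot)=\omega(Av,\cdot).$$
This endomorphism is invariant under the Reeb flow. Its characteristic polynomial is the square of a Pfaffian, so its eigenvalues have even multiplicity. Generalized eigenspaces for distinct eigenvalues are orthogonal for both $\omega$ and $d\lambda$.

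When $n=1$, the endomorphism $A$ is just a function. When $n=2$, it can define a complex structure, by the following classical fact (see e.g.\ \cite{LRC}).

\begin{lem}\label{lem:elliptic}
Let $\omega,F$ be 2-forms on a real 4-dimensional vector space, with $\omega$ non-degenerate. Define $a,b\in\RR$ by
$$F\wedge\omega=a\,\omega^2,\qquad F^2=b\,\omega^2 .$$
If $b>a^2$, then
$$J:=\frac{\omega^{-1}\circ F-a\,\Id}{\sqrt{b-a^2}}$$
satisfies $J^2=-\Id$. In this case we call the pair $(\omega,F)$ \emph{elliptic}.
\end{lem}

\begin{proof}
We have $(F-t\omega)^2=(t^2-2at+b)\,\omega^2$. So for each of the two values $t=a\pm i\sqrt{b-a^2}$, the complex 2-form $F-t\omega$ has a kernel of dimension at least two. Hence $\omega^{-1}\circ F$ is diagonalizable with these eigenvalues.
\end{proof}

\begin{ex}\label{ex:C2}
On $\CC^2$ write $dz_1\wedge dz_2=F_{\st}+i\omega_{\st}$. The pair $(\omega_{\st},F_{\st})$ has $a=0$ and $b=1$, and $J$ is the standard complex structure $I$. This is the basic example of a space-filling brane in \cite{KLZ}. Pairs close to it are still elliptic, although in general they are not branes and $J$ is not integrable.
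\end{ex}

\subsection{Basic properties and examples}\label{subsec:examples}

\subsubsection*{Periodic tubes}

\begin{defn}
A \emph{periodic tube} for an SHS $(\omega,\lambda)$ is an open subset of $Y$ of the form $S^1\times B$, with $B$ a ball in $\RR^{2n}$, on which $\omega$ is the pullback of a symplectic form on $B$ and $d\lambda=c\,\omega$ for a constant $c\in\RR$.
\end{defn}

\begin{ex}\label{ex:tubes}
The standard contact form on $S^{2n+1}$ has periodic tubes, with $c=1$. So does the SHS $(\omega_N,dq)$ on $N\times S^1$, with $c=0$, for any closed symplectic manifold $(N,\omega_N)$.
\end{ex}

\begin{lem}\label{lem:tube}
Suppose that $d\lambda=c\,\omega$ on a non-empty open set $U$, for a constant $c\neq0$. Then $(\omega,\lambda)$ is stably homotopic to an SHS with a periodic tube.
\end{lem}

\begin{proof}
On $U$ the form $\lambda$ is contact. Choose an embedded circle in $U$ transverse to $\ker\lambda$. By the neighbourhood theorem for contact submanifolds \cite[\S2.5]{Geiges}, it has a neighbourhood $S^1\times B$ on which $f\lambda=dq+\sum x_i\,dy_i$ for a positive function $f$. After shrinking $B$, extend $f$ to a positive function on $Y$ which equals $1$ outside a compact subset of $U$. Then
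$$\lambda_t:=(1-t+tf)\lambda,\qquad \omega_t:=\omega+c^{-1}d(\lambda_t-\lambda)$$
is the required stable homotopy, because $d\lambda_t=c\,\omega_t$ on $U$.
\end{proof}

\subsubsection*{Complex hyperbolic surfaces}

\begin{ex}[Main example]\label{ex:main}
Let $G=PU(2,1)$, and let $X$ be the quotient of the complex hyperbolic plane by a torsion-free cocompact lattice $\Gamma\subset G$. Assume that $b_1(X)=0$. For instance, one can take Mumford's fake projective plane \cite{Mumford}, which is such a quotient by \cite{Yau}.

Let $\pi\colon Y\to X$ be the unit tangent bundle. We realize the Lie algebra of $G$ as $\mathfrak{su}(2,1)$ for the Hermitian form $-|z_1|^2+|z_2|^2+|z_3|^2$. Then
$$Y=\Gamma\backslash G/M,$$
where $M$ is the circle generated by $\zeta:=\diag(i,i,-2i)$.

The fibres of $\pi$ are 3-spheres, so $\pi^*$ is an isomorphism on $H^1$ and $H^2$. In particular $b_1(Y)=0$. The manifold $\Gamma\backslash G$ is the unitary frame bundle of $X$. Hence $\Gamma\backslash G\to Y$ is the circle bundle of the orthogonal complement of the tautological section of $\pi^*TX$. Its Chern class is
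\begin{equation}\label{eq:euler}
\pi^*c_1(X)\neq0\in H^2(Y;\RR).
\end{equation}

Let $\Theta$ be the left-invariant Maurer--Cartan form, and put $\theta_\xi:=\tr(\xi\Theta)$ for $\xi\in\mathfrak{su}(2,1)$. This is a real 1-form on $\Gamma\backslash G$, and the kernel of $d\theta_\xi$ is given by the centralizer of $\xi$. If $\xi$ commutes with $\zeta$, then $d\theta_\xi$ descends to $Y$. If moreover $\tr(\xi\zeta)=0$, then so does $\theta_\xi$. For $s\in[0,\pi/2]$ define
$$\eta_s:=\begin{pmatrix} i\sin s&\cos s&0\\ \cos s&-i\sin s&0\\0&0&0\end{pmatrix},\qquad \omega^s:=d\theta_{\zeta}+d\theta_{\eta_s}\in\Omega^2(Y).$$
The upper left $2\times2$ block of $\zeta+\eta_s$ is not scalar, and its eigenvalues $i\pm\sqrt{\cos2s}$ differ from $-2i$. So the centralizer of $\zeta+\eta_s$ is spanned by $\zeta$ and $\eta_s$. Thus \emph{the $\omega^s$ form a path of cohomologous Hamiltonian structures}, with kernels spanned by the vector fields on $Y$ induced by $\eta_s$.

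For $s\ne\pi/4$, the form
$$\lambda^s:=\frac{\theta_{\eta_s}}{2\cos 2s}$$
stabilizes $\omega^s$, with Reeb vector field $\eta_s$. The induced orientation of $Y$ is determined by $\eta_s$ and $(\omega^s)^3$, so it does not depend on $s$. The Reeb flow of $(\omega^0,\lambda^0)$ is the geodesic flow of $X$, which is Anosov. The Reeb flow of $(\omega^{\pi/2},\lambda^{\pi/2})$ is periodic.
\end{ex}

\section{Nearby structures: the Morse--Bott condition}\label{sec:nearby}

In this section $n\ge2$. In \S\ref{subsec:rigidity} we prove a rigidity statement for maps preserving an almost complex structure and a function. In \S\ref{subsec:model} we build an SHS such that this statement applies to the return maps of \emph{all} nearby structures. We deduce Theorem \ref{thm:MB} in \S\ref{subsec:notMB}.

\subsection{Rigidity on a transversal}\label{subsec:rigidity}

Since $d\lambda$ is exact, it cannot be symplectic on a closed transversal, so the K3 surface used in \cite{KLZ} is not available. The next proposition is a local substitute for it. Define a function on $\CC^2$ by
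$$u(z):=|z|^2+\re p(z),\qquad p(z):=10^{-4}\,(z_1^3+z_1^4+z_2^5+z_2^6).$$
On $\overline B_3$ we have
\begin{equation}\label{eq:u}
0.9\,|z|^2\le u(z)\le 1.1\,|z|^2 .
\end{equation}

\begin{lem}\label{lem:nosymmetry}
The only holomorphic map $f\colon B_{1/2}\to B_3$ with $u\circ f=u$ is the inclusion.
\end{lem}

\begin{proof}
By \eqref{eq:u} we have $f(0)=0$. Applying $\partial\delb$ to $u\circ f=u$ shows that $f$ preserves the flat K\"ahler form. So $f$ is linear and unitary, and therefore $p\circ f=p$. Comparing homogeneous parts gives $f_1^3=z_1^3$, $f_1^4=z_1^4$, $f_2^5=z_2^5$ and $f_2^6=z_2^6$. Hence $f_1=z_1$ and $f_2=z_2$.
\end{proof}

\begin{prop}\label{prop:rigidity}
There exists $\eps_0>0$ with the following property. Let $J$ be a continuous almost complex structure and $v$ a continuous function on $B_3$, with $|J-I|<\eps_0$ and $|v-u|<\eps_0$. Let $\psi\colon B_2\to B_3$ be an injective $C^1$ map such that
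$$d\psi\circ J=J\circ d\psi\qquad\text{and}\qquad v\circ\psi=v .$$
Then the periodic points of $\psi$ in $B_1$ form a set of positive Lebesgue measure.
\end{prop}

\begin{proof}
Assume $\eps_0<1/2$. By \eqref{eq:u}, the set $\{v<2\}$ contains $B_1$ and is contained in $B_2$. It is mapped to itself by $\psi$. So all iterates $\psi^k$, $k\geq0$, are defined on $B_1$ and take values in $B_2$.

\emph{Step 1: the iterates are uniformly bounded in $W^{1,5}(B_{1/2})$.} Let $f=\psi^k$. From $df\circ J=J\circ df$ we obtain
\begin{equation}\label{eq:beltrami}
|\delb f|\le\eps_0\,|df|\qquad\text{on }B_1 .
\end{equation}
For compactly supported $C^1$ maps $g\colon\CC^2\to\CC^2$, the Calder\'on--Zygmund inequality states that $\|dg\|_{L^5}\le C_1\|\delb g\|_{L^5}$. Apply it to $g=\chi f$, where $\chi$ is a fixed cut-off function supported in $B_1$ and equal to $1$ on $B_{1/2}$. As $|f|\le2$, we get
$$\|\chi\, df\|_{L^5}\le C_1\eps_0\,\|\chi\, df\|_{L^5}+C_2 ,$$
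with universal constants $C_1,C_2$. If $C_1\eps_0\le1/2$, then $\|df\|_{L^5(B_{1/2})}\le 2C_2$.

\emph{Step 2: if $\eps_0$ is small enough, then}
\begin{equation}\label{eq:close}
|\psi^k(z)-z|\le 1/8\qquad\text{for all }z\in \overline B_{1/2}\text{ and all }k\ge0 .
\end{equation}
Otherwise there is a sequence of data $(J,v,\psi)$, with $J\to I$ and $v\to u$ uniformly, and of iterates $f_j$ violating \eqref{eq:close}. The space $W^{1,5}(B_{1/2})$ embeds compactly in $C^0(\overline B_{1/2})$. So by Step 1, a subsequence of $(f_j)$ converges uniformly to a map $f$, which is not the inclusion. By \eqref{eq:beltrami} and Step 1, $f$ is holomorphic, and clearly $u\circ f=u$. This contradicts Lemma \ref{lem:nosymmetry}.

\emph{Step 3: averaging.} By Step 1, a subsequence of the maps $P_K:=\frac1K\sum_{k=0}^{K-1}\psi^k$ converges uniformly on $\overline B_{1/2}$ to a map $P$ of class $W^{1,5}$. If $z\in\overline B_{1/4}$, then the forward orbit of $z$ stays in $B_{1/2}$ by \eqref{eq:close}, and $|P_K(\psi^k(z))-P_K(z)|\le 4k/K$. Hence $P$ is constant on this orbit. Also $|P(z)-z|\le1/8$, so Brouwer's theorem gives $P(\overline B_{1/4})\supset B_{1/8}$.

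A continuous map of class $W^{1,5}$ between domains in $\RR^4$ sends null sets to null sets and satisfies the area formula \cite{MM}. Thus
$$\int_{\RR^4}\#\big(P^{-1}(y)\cap B_{1/2}\big)\,dy=\int_{B_{1/2}}|\det dP|<\infty .$$
So almost every $y\in B_{1/8}$ has a finite fibre, and this fibre contains a point $z\in\overline B_{1/4}$. The forward orbit of $z$ is finite, hence $z$ is periodic, as $\psi$ is injective. We have shown that $P$ maps the set of periodic points in $\overline B_{1/4}$ onto a set of positive measure. Therefore this set is not a null set.
\end{proof}

\subsection{Description of nearby structures}\label{subsec:model}

Let $(\omega,\lambda)$ be an SHS with a periodic tube. Multiplying $\omega$ by a positive constant affects none of our statements. So by Darboux's theorem we may assume that the tube is
$$S^1\times\Sigma,\qquad \Sigma=B_{12}\times B'_3,\qquad \omega=\omega_{\st}+\textstyle\sum_i dx_i\wedge dy_i,\qquad d\lambda=c\,\omega .$$
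The coordinates are $q\in S^1=\RR/\ZZ$, $z\in B_{12}$ and $w=(x,y)\in B'_3$, with $\lambda(\partial_q)>0$. We identify $\Sigma$ with $\{0\}\times\Sigma$. For $n=2$ the variable $w$ is absent.

\subsubsection*{The model}

Choose a 1-form $\alpha$ on $\RR^4$, with compact support in $B_4\cup\{7<|z|<9\}$, which has the two properties below. Here the function $a_0$ is defined by $d\alpha\wedge\omega_{\st}=a_0\,\omega_{\st}^2$.
\begin{itemize}
\item[i)] On $\overline B_3$, the pair $(\omega_{\st},d\alpha)$ is elliptic, its complex structure is $\eps_0/2$-close to $I$, and $a_0=su$ for a constant $s>0$.
\item[ii)] There is a constant $C$ with $a_0<C$ on $\overline B_6$ and $a_0>C$ on $\partial B_8$.
\end{itemize}
To obtain i), take a 1-form $\beta$ with $d\beta\wedge\omega_{\st}=u\,\omega_{\st}^2$. It exists because $u\,\omega_{\st}^2$ is exact and every 3-form is divisible by $\omega_{\st}$. Then cut off a primitive of $F_{\st}+s\,d\beta$, for $s$ small. To obtain ii), add a 1-form supported in $\{7<|z|<9\}$ whose differential near $\partial B_8$ is a large multiple of $\omega_{\st}$.

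Choose also compactly supported functions as follows:
\begin{itemize}
\item $\chi_1(z)$ on $B_{12}$, equal to $1$ on $B_{11}$, and $\chi_2(w)$ on $B'_3$, equal to $1$ on $B'_2$;
\item $H_1(w)$ on $B'_1$, equal to $\sum x_iy_i$ near $w=0$;
\item $H_2(z)$ on $\{4<|z|<6\}$, such that $X_{H_2}$ has a hyperbolic zero $z_*$.
\end{itemize}
For $n=2$ we take $\chi_2=1$ and $H_1=0$. For small $\eps,\tau\ge0$ put
$$H:=\eps\,\chi_1H_1+\tau\,\chi_2H_2,\qquad
\omega_{\eps,\tau}:=\omega-d(H\,dq),\qquad
\lambda_{\eps,\tau}:=\lambda-cH\,dq+\eps\,\chi_2\,\alpha .$$
The form $\omega_{\eps,\tau}$ is the one induced on the graph of $H$, as in \cite[\S3.1]{KLZ}.

\begin{lem}\label{lem:model}
For small $\eps$ and $\tau$, the pair $(\omega_{\eps,\tau},\lambda_{\eps,\tau})$ is an SHS stably homotopic to $(\omega,\lambda)$. Its return map on $\Sigma$ is the time $1$ flow of $-X_H$.
\end{lem}

\begin{proof}
On the tube, the kernel of $\omega_{\eps,\tau}$ is spanned by $\partial_q-X_H$, and
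\begin{equation}\label{eq:dlambda}
d\lambda_{\eps,\tau}=c\,\omega_{\eps,\tau}+\eps\,d(\chi_2\alpha).
\end{equation}
For $z$ near the support of $\alpha$ we have $H=\eps H_1(w)$. There $X_H$ points in the $w$-direction and vanishes unless $w\in B_1'$, where $\chi_2=1$. Hence $\iota_{X_H}d(\chi_2\alpha)=0$, which gives the condition on the kernels. The positivity condition is open. The family depends smoothly on $(\eps,\tau)$, and the class of $\omega_{\eps,\tau}$ is constant.
\end{proof}

\subsubsection*{Perturbations of the model}

Fix a small $\eps>0$. For $r>0$ small, the return map of $(\omega_{\eps,\tau},\lambda_{\eps,\tau})$ on $\overline B_{10}\times\overline{B'_r}$ is
\begin{equation}\label{eq:return}
(z,w)\mapsto(\Phi^\tau(z),Lw),
\end{equation}
where $\Phi^\tau$ is the flow of $-X_{H_2}$ and $L$ is a hyperbolic linear map.

We reduce to four transverse dimensions by means of a normally hyperbolic submanifold, a device used for SHS in \cite{CG}. View $B_{12}$ inside the torus $\TT:=\RR^4/100\ZZ^4$. The persistence theorem \cite[Thm.~4.1]{HPS} gives the following, after decreasing $r$. Every diffeomorphism of $\TT\times\RR^{2n-4}$ which is sufficiently $C^1$-close to $\Id\times L$ has an invariant submanifold $W$ such that
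\begin{itemize}
\item $W$ is the graph of a $C^1$ map $\gamma\colon\TT\to\RR^{2n-4}$, and $\|\gamma\|_{C^1}$ tends to zero with the size of the perturbation;
\item $W$ contains every orbit which stays in $\TT\times B'_r$ for all times.
\end{itemize}

Now let $(\omega',\lambda')$ be any SHS which is $C^1$-close to $(\omega_{\eps,0},\lambda_{\eps,0})$. Its return map $\phi\colon \overline B_{10}\times\overline{B'_r}\to\Sigma$ is $C^1$-close to $\Id\times L$. Using a fixed cut-off function, we obtain a diffeomorphism $\widetilde\phi$ of $\TT\times\RR^{2n-4}$ which is $C^1$-close to $\Id\times L$ and agrees with $\phi$ on
$$\Sigma_1:=B_9\times B'_{r/2}.$$
Let $W$ and $\gamma$ be as above, and put
$$j(z):=(z,\gamma(z)),\qquad \psi:=j^{-1}\circ\widetilde\phi\circ j .$$
So $\psi$ is a $C^1$ diffeomorphism of $\TT$ close to the identity, and $j\circ\psi=\phi\circ j$ on $B_9$.

\begin{prop}\label{prop:nearby}
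There is an open $C^1$-neighbourhood $\cU$ of $(\omega_{\eps,0},\lambda_{\eps,0})$ in the space of SHS such that, for every $(\omega',\lambda')\in\cU$:
\begin{itemize}
\item[a)] there is a connected open set $D$ with $B_6\subset D\subset B_8$ and $\psi(D)\subset D$;
\item[b)] the periodic points of $\psi$ in $B_1$ form a set of positive measure.
\end{itemize}
\end{prop}

\begin{proof}
The forms $\omega'$ and $d\lambda'$ are basic, so $\phi$ preserves their pullbacks to $\Sigma$. Consider the continuous 2-forms on $\overline B_{10}$ given by
$$\widehat\omega:=j^*\omega',\qquad \widehat F:=\eps^{-1}j^*(d\lambda'-c\,\omega').$$
They satisfy $\psi^*\widehat\omega=\widehat\omega$ and $\psi^*\widehat F=\widehat F$ on $B_9$. By \eqref{eq:dlambda}, they are as $C^0$-close to $\omega_{\st}$ and $d\alpha$ as we wish, if $\cU$ is small. The function $a$ defined by $\widehat F\wedge\widehat\omega=a\,\widehat\omega^2$ is then close to $a_0$, and $a\circ\psi=a$ on $B_9$.

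a) By property ii), $\overline B_6$ lies in a connected component $D$ of $\{z\in B_9: a(z)<C\}$, and $D\subset B_8$. Since $\psi$ is close to the identity, $\psi(D)$ is a connected subset of the same sublevel set which meets $B_6$. Hence $\psi(D)\subset D$.

b) By property i), the pair $(\widehat\omega,\widehat F)$ is elliptic on $B_3$. Its complex structure $J$, given by Lemma \ref{lem:elliptic}, is preserved by $\psi$ and is $\eps_0$-close to $I$. The function $v:=a/s$ is $\eps_0$-close to $u$. So Proposition \ref{prop:rigidity} applies.
\end{proof}

\subsection{Structures which cannot be made Morse--Bott}\label{subsec:notMB}

For a Morse--Bott structure, the periodic points just found spread over all of $D$.

\begin{prop}\label{prop:spread}
If $(\omega',\lambda')\in\cU$ is Morse--Bott, then $\psi^k|_D=\Id_D$ for some $k\ge1$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:nearby} b), there is $k\geq1$ such that the fixed points of $\psi^k$ in $B_1$ have positive measure. At a Lebesgue density point of this set, the derivative of $\psi^k$ is the identity. So
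$$S:=\{z\in D:\ \psi^k(z)=z,\ d\psi^k_z=\Id\}$$
is non-empty. It is closed in $D$, and it suffices to show that it is open.

Let $z\in S$ and $x:=j(z)$. As $\psi(D)\subset D$, the point $x$ is fixed by $\phi^k$ and its $\phi$-orbit lies in $\Sigma_1$. Let $T$ be the time at which the Reeb orbit of $x$ makes its $k$-th return. Then $x\in N_T$. The flow preserves the splitting $\RR R\oplus Q$, and $d\phi^k_x$ is the identity on $T_xW$. Hence $\ker(d\varphi^T_x-\Id)$ has dimension at least five.

By Definition \ref{def:MB}, near $x$ the set $N_T\cap\Sigma$ is therefore a submanifold of dimension at least four. Its points near $x$ are fixed by $\phi^k$, and their $\phi$-orbits stay in $\Sigma_1$. So they belong to $W$. Since $W$ is a $C^1$ manifold of dimension four, they fill a neighbourhood of $x$ in $W$. Thus $\psi^k$ is the identity near $z$, and $S$ is open.
\end{proof}

\begin{thm}\label{thm:MB}
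Let $(\omega,\lambda)$ be an SHS with a periodic tube, on a closed manifold of dimension $2n+1\ge5$. Then there are SHS, stably homotopic and arbitrarily $C^\infty$-close to $(\omega,\lambda)$, each of which has a $C^1$-neighbourhood containing no Morse--Bott SHS.
\end{thm}

\begin{proof}
Fix $\eps>0$ as small as desired, and then $\tau>0$ as small as desired with $(\omega_{\eps,\tau},\lambda_{\eps,\tau})\in\cU$. By Lemma \ref{lem:model}, this SHS is stably homotopic and $C^\infty$-close to $(\omega,\lambda)$. By \eqref{eq:return}, its return map has the hyperbolic fixed point $(z_*,0)$.

Let $(\omega',\lambda')\in\cU$ be sufficiently $C^1$-close to $(\omega_{\eps,\tau},\lambda_{\eps,\tau})$. Then $\phi$ still has a hyperbolic fixed point in $B_6\times B'_{r/2}$. This point lies on $W$, so it corresponds to a hyperbolic fixed point of $\psi$ in $B_6\subset D$. Hence no iterate of $\psi$ is the identity on $D$. By Proposition \ref{prop:spread}, $(\omega',\lambda')$ is not Morse--Bott.
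\end{proof}

The theorem applies directly to the structures of Example \ref{ex:tubes}. Together with Lemma \ref{lem:tube} it gives:

\begin{cor}\label{cor:MB}
Let $(\omega,\lambda)$ be an SHS in dimension $\ge5$ such that $d\lambda=c\,\omega$ on some non-empty open set, for a constant $c\ne0$. Then it is stably homotopic to a robustly non-Morse--Bott SHS. In particular this holds for $(d\lambda,\lambda)$, for every contact form $\lambda$.
\end{cor}

\begin{rmk}[Comparison with the literature]
The results of \cite{CV} and \cite{CG} produce degenerate closed orbits that survive all small perturbations. Such orbits are compatible with the Morse--Bott condition, as the approximation theorem of \cite{CV} shows in dimension three. The last step of our proof follows \cite[\S3.3]{KLZ}: a small Hamiltonian with non-trivial return map is played against a rigidity statement. The averaging in Proposition \ref{prop:rigidity} is the classical device behind Cartan's linearization and the degree-theoretic proof of Newman's theorem \cite{Newman}.
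\end{rmk}

\section{Arbitrary stable homotopies: a rigid class}\label{sec:global}

In this section $\dim Y=7$, and forms have complex coefficients. In \S\ref{subsec:flag} we single out a class of SHS for which $A$ determines a splitting of $Q\otimes\CC$ into six invariant lines. In \S\ref{subsec:structure} we compute their local geometry when the flow is Anosov. This allows us to show in \S\ref{subsec:rigid} that a stable homotopy cannot leave the class.

We write $(i,j,k)$ for a cyclic permutation of $(1,2,3)$. We use two standard facts \cite{KH}. The Anosov property is open. A volume-preserving Anosov flow on a closed connected manifold has a dense orbit, so its continuous invariant functions are constant.

\subsection{Structures of flag type}\label{subsec:flag}

Call an SHS \emph{split} if the eigenvalues of $A$ are constant and not all real. They are then
$$\mu_1,\qquad\mu_2=\bar\mu_1,\qquad\mu_3\in\RR,\qquad\text{with }\im\mu_1>0,$$
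each of multiplicity two. Let $Q\otimes\CC=E_1\oplus E_2\oplus E_3$ be the corresponding decomposition. We regard $E_i^*$ as the bundle of 1-forms vanishing on $R$, $E_j$ and $E_k$. Put
$$\nu_i:=\mu_j-\mu_k\neq0,\qquad\text{so that}\qquad\textstyle\sum\nu_i=0=\sum\mu_i\nu_i .$$
There are unique nowhere vanishing sections $\sigma_i$ of $\wedge^2E_i^*$ such that
\begin{equation}\label{eq:sigma}
\omega=\sum\nu_i\sigma_i,\qquad d\lambda=\sum\mu_i\nu_i\sigma_i .
\end{equation}
They are basic, and satisfy $\bar\sigma_1=-\sigma_2$ and $\bar\sigma_3=-\sigma_3$.

\begin{lem}\label{lem:Psi}
For a split SHS we have $d\sigma_1=d\sigma_2=d\sigma_3=:\Psi$. The form $\Psi$ is basic and purely imaginary, and it is a section of $E_1^*\wedge E_2^*\wedge E_3^*$.
\end{lem}

\begin{proof}
Both forms in \eqref{eq:sigma} are closed. The vectors $(\nu_i)$ and $(\mu_i\nu_i)$ are linearly independent and annihilate $(1,1,1)$, so the $d\sigma_i$ are equal. Locally $\sigma_i$ is a product of two sections of $E_i^*$, hence $\Psi=d\sigma_i$ lies in the ideal generated by $E_i^*$. This holds for $i=1,2,3$, which gives the last claim.
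\end{proof}

\begin{rmk}[The hyperdeterminant]\label{rmk:hyperdet}
We recall some linear algebra \cite[Ch.~14]{GKZ}. Given the volume forms $\sigma_i$, Cayley's hyperdeterminant is a quartic polynomial on $E_1^*\otimes E_2^*\otimes E_3^*$. It is non-zero at $\Psi$ if and only if there are bases $x_i,y_i$ of $E_i^*$ and a number $\delta\ne0$ with
\begin{equation}\label{eq:frame}
\sigma_i=x_i\wedge y_i,\qquad \Psi=\underbrace{x_1\wedge x_2\wedge x_3}_{\Psi_+}+\underbrace{\delta\, y_1\wedge y_2\wedge y_3}_{\Psi_-} .
\end{equation}
In that case it equals $\delta^2$. The summands $\Psi_\pm$ are unique up to order, and locally they depend smoothly on $\Psi$.
\end{rmk}

\begin{defn}\label{def:flag}
A split SHS is \emph{of flag type} if
\begin{itemize}
\item[a)] $\Psi=\Psi_++\Psi_-$ for smooth, purely imaginary 3-forms $\Psi_\pm$ which at every point are as in \eqref{eq:frame}, with $\delta\ne0$;
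\item[b)] the line bundle $\ell_1$ has non-zero Chern class in $H^2(Y;\RR)$.
\end{itemize}
Here $\ell_i,\ell_i'\subset E_i^*$ denote the line bundles spanned by $x_i$ and $y_i$ respectively.
\end{defn}

By uniqueness, the forms $\Psi_\pm$, the function $\delta$ and the six line bundles are invariant under the Reeb flow. Conjugation and the forms $\Psi_+$ and $\sigma_i$ give flow-equivariant identifications
\begin{equation}\label{eq:lines}
\ell_2=\bar\ell_1,\qquad \ell_3\cong(\ell_1\otimes\ell_2)^{-1},\qquad \ell_i'\cong\ell_i^{-1}.
\end{equation}

\begin{lem}\label{lem:exflag}
The SHS $(\omega^0,\lambda^0)$ of Example \ref{ex:main} is of flag type.
\end{lem}

\begin{proof}
Choose a basis of $\CC^3$ in which $\eta_0=\diag(1,-1,0)$ and $\zeta=\diag(i,i,-2i)$. For a diagonal matrix $\xi$, the equation $d\Theta=-\Theta\wedge\Theta$ gives
$$d\theta_\xi=-\sum_{a<b}(\xi_a-\xi_b)\,\Theta_{ab}\wedge\Theta_{ba}.$$
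Apply this to $\xi=\zeta+\eta_0$ and to $\xi=\eta_0/2$. The eigenvalues of $A$ are
$$\mu_1=\frac1{2-6i},\qquad\mu_2=\frac1{2+6i},\qquad\mu_3=\frac12,$$
corresponding to the index pairs $(2,3)$, $(1,3)$ and $(1,2)$. So the structure is split, and $\Psi$ is a non-zero constant multiple of
$$d(\Theta_{12}\wedge\Theta_{21})=\Theta_{12}\wedge\Theta_{23}\wedge\Theta_{31}-\Theta_{13}\wedge\Theta_{32}\wedge\Theta_{21}.$$
Both summands are $M$-invariant, so they descend to $Y$ and define $\Psi_+$ and $\Psi_-$.

Since $\bar\Psi=-\Psi$, the form $-\bar\Psi_+$ equals $\Psi_+$ or $\Psi_-$. The line spanned by $\Theta_{12}$ is an eigenspace of the real operator $\mathrm{ad}^*_{\eta_0}$ for a real eigenvalue, so conjugation preserves it. Hence $\bar\Psi_+=-\Psi_+$, and a) holds. Finally, $\ell_1$ is spanned by $\Theta_{23}$, on which $M$ acts by a non-trivial character. So b) follows from \eqref{eq:euler}.
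\end{proof}

\subsection{Structure equations}\label{subsec:structure}

Throughout this subsection, $(\omega,\lambda)$ is of flag type and its Reeb flow is Anosov.

\begin{lem}\label{lem:vanishing}
If $(p,q)\ne(0,0)$, every continuous invariant section of $\ell_1^p\otimes\ell_2^q$ is zero.
\end{lem}

\begin{proof}
The projection of $Q^*\otimes\CC$ onto $\ell_1$ is bounded and invariant, so it preserves the stable and the unstable subbundle. Hence $\ell_1$ lies in one of them. If $p+q\neq0$, the flow therefore contracts or expands $\ell_1^p\otimes\bar\ell_1^q$ exponentially, and a bounded invariant section vanishes.

If $q=-p\ne0$ and $s$ is an invariant section, then $s\otimes\bar s$ is an invariant function, hence constant. It is zero, because the bundle has Chern class $2p\,c_1(\ell_1)\neq0$.
\end{proof}

Locally we can choose \emph{basic} 1-forms $x_i,y_i$ satisfying \eqref{eq:frame}, by choosing them on a transversal. The next lemma follows from Lemma \ref{lem:vanishing} by a computation, which is carried out in Appendix \ref{app:proof}.

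\begin{lem}\label{lem:structure}
The function $\delta$ is constant, and there are unique 1-forms $\vartheta_i$ such that
\begin{equation}\label{eq:structure}
dx_i=\vartheta_i\wedge x_i+\delta\,y_j\wedge y_k,\qquad dy_i=-\vartheta_i\wedge y_i-x_j\wedge x_k .
\end{equation}
They are basic. The formula $\nabla x_i=\vartheta_i\otimes x_i$ defines a connection on $\ell_i$, whose parallel transport along Reeb orbits is the linearized flow. Its curvature is
\begin{equation}\label{eq:curvature}
K_i=\delta\,(2\sigma_i-\sigma_j-\sigma_k).
\end{equation}
Further,
\begin{equation}\label{eq:dPsi}
d\Psi_+=-\delta\,(\sigma_1\wedge\sigma_2+\sigma_2\wedge\sigma_3+\sigma_3\wedge\sigma_1).
\end{equation}
\end{lem}

Passing to cohomology, we obtain relations between the constants.

\begin{cor}\label{cor:constants}
We have $\mu_3\neq0$. The constant $h:=2\delta/(\mu_3\nu_3)$ is real and non-zero, and
\begin{align}
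K_3&=h\,d\lambda,\label{eq:K3}\\
3h\,[\omega]&=-4\pi\,\im(\mu_1^{-1})\;c_1(\ell_1).\label{eq:class}
\end{align}
In particular $[\omega]\neq0$.
\end{cor}

\begin{proof}
From \eqref{eq:sigma} and \eqref{eq:curvature} we get
\begin{equation}\label{eq:sums}
3\delta\,\omega=\sum\nu_iK_i,\qquad 3\delta\,d\lambda=\sum\mu_i\nu_iK_i,\qquad \sum K_i=0 .
\end{equation}
By \eqref{eq:lines} we have $[K_1]=-[K_2]=-2\pi i\,c_1(\ell_1)\ne0$ and $[K_3]=0$. As $d\lambda$ is exact, it follows that $\mu_1\nu_1=\mu_2\nu_2$. Since $\sum\mu_i\nu_i=0$,
$$\mu_1\nu_1=\mu_2\nu_2=-\tfrac12\mu_3\nu_3 .$$
In particular $\mu_3\ne0$. The second equation in \eqref{eq:sums} becomes $3\delta\,d\lambda=\frac32\mu_3\nu_3K_3$, which is \eqref{eq:K3}. The first gives
$$3\delta\,[\omega]=(\nu_1-\nu_2)[K_1]=\tfrac12\mu_3\nu_3\,(\mu_2^{-1}-\mu_1^{-1})\,[K_1],$$
which is \eqref{eq:class}. The right-hand side of \eqref{eq:class} is real and non-zero, so $h$ is real and $[\omega]\ne0$.
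\end{proof}

\subsection{A stable homotopy class of Anosov flows}\label{subsec:rigid}

We need to keep the constants from degenerating along a stable homotopy. This is achieved by the next two lemmas. The first one does not assume that the flow is Anosov.

\begin{lem}\label{lem:expansion}
Assume that $b_1(Y)=0$, and let $(\omega,\lambda)$ be of flag type. Suppose that $\ell_3$ has a connection $\nabla$ whose parallel transport along Reeb orbits is the linearized flow, and whose curvature is $h\,d\lambda$ for some $h\in\RR\setminus\{0\}$. Then the Reeb flow is Anosov. Further, for any Riemannian metric on $Y$, $|h|$ is at most the supremum of the norm of the covariant derivative of $R$.
\end{lem}

\begin{proof}
The connection $\nabla-h\lambda$ is flat. As $H_1(Y;\ZZ)$ is finite, so is its holonomy, hence it preserves a Hermitian norm on $\ell_3$. The time $t$ flow multiplies this norm by $e^{-ht}$. The bound on $|h|$ follows from Gronwall's inequality.

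By \eqref{eq:lines}, the time $t$ flow multiplies suitable norms on $\ell_1,\ell_2,\ell_3'$ by $e^{ht/2},e^{ht/2},e^{ht}$, and those on $\ell_1',\ell_2',\ell_3$ by the inverse factors. The bundles $\ell_1\oplus\ell_2\oplus\ell_3'$ and $\ell_1'\oplus\ell_2'\oplus\ell_3$ are invariant under conjugation. The dual splitting of $Q$ is an Anosov splitting.
\end{proof}

\begin{lem}\label{lem:conserved}
Consider a smooth family of SHS of flag type with Anosov Reeb flows, for which $\Psi_+$ depends smoothly on the parameter. Then the quantity
\begin{equation}\label{eq:conserved}
h^4\,\mu_1\mu_2\mu_3\int_Y\lambda\wedge\omega^3
\end{equation}
does not depend on the parameter.
\end{lem}

\begin{proof}
Put $\theta:=h\lambda$, $\rho:=K_3=d\theta$, $\kappa:=K_1-K_2$ and $\Xi:=12\,\delta\,\Psi_+$. The quantity \eqref{eq:conserved} equals $\int_Y\theta\wedge\rho^3$. By Stokes' theorem, its derivative is $4\int_Y\dot\theta\wedge\rho^3$.

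From \eqref{eq:curvature} and $\sigma_i^2=0$ we compute
$$\kappa=3\delta(\sigma_1-\sigma_2),\qquad \rho^2=\delta^2\,(2\sigma_1\wedge\sigma_2-4\sigma_1\wedge\sigma_3-4\sigma_2\wedge\sigma_3).$$
Together with \eqref{eq:dPsi} and $\Psi_+\wedge\sigma_i=0$, this gives
\begin{equation}\label{eq:three}
\kappa^2+3\rho^2=d\Xi,\qquad \kappa\wedge\rho^2=0,\qquad \Xi\wedge\rho=0 .
\end{equation}
The class $[\kappa]=-4\pi i\,c_1(\ell_1)$ is constant, so $\dot\kappa=d\beta$ for some 1-form $\beta$. Differentiating the first identity in \eqref{eq:three} shows that
$$2\beta\wedge\kappa+6\,\dot\theta\wedge\rho-\dot\Xi$$
is closed. So its product with the exact form $\rho^2$ has integral zero. The first term does not contribute, by the second identity. Neither does the last one, since the third identity gives $\dot\Xi\wedge\rho^2=-2\,\Xi\wedge\rho\wedge\dot\rho=0$. Hence $\int_Y\dot\theta\wedge\rho^3=0$.
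\end{proof}

\begin{thm}\label{thm:rigid}
Let $Y$ be the unit tangent bundle of a compact complex hyperbolic surface with $b_1=0$, and let $(\omega^0,\lambda^0)$ be the SHS of Example \ref{ex:main}. Then every SHS which is stably homotopic to $(\omega^0,\lambda^0)$ is of flag type and has an Anosov Reeb flow.
\end{thm}

\begin{proof}
Let $(\omega_t,\lambda_t)$, $t\in[0,1]$, be a stable homotopy starting at $(\omega^0,\lambda^0)$. Call $t$ \emph{good} if $(\omega_t,\lambda_t)$ is of flag type and its Reeb flow is Anosov. By Lemma \ref{lem:exflag}, $t=0$ is good. It suffices to prove the two claims below.

\emph{Claim 1: the set of good parameters is open.} Let $t_0$ be good and $t$ close to $t_0$. The Reeb flow at $t$ is Anosov and preserves a volume. So the coefficients of the characteristic polynomial of $A$, being invariant functions, are constant. The eigenvalues are close to those at $t_0$, hence the structure is split. The $E_i$, $\sigma_i$ and $\Psi$ depend smoothly on $t$. By Remark \ref{rmk:hyperdet}, the decomposition $\Psi=\Psi_++\Psi_-$ at $t_0$ extends smoothly to nearby $t$. At each point $-\bar\Psi_+$ is one of $\Psi_\pm$, so it is $\Psi_+$ by continuity. The class $c_1(\ell_1)$ does not change. Thus $t$ is good.

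\emph{Claim 2: if all $t\in[0,t_*)$ are good, then so is $t_*$.} As $[0,t_*)$ is an interval, the ordering of $\Psi_\pm$ at $t=0$ extends smoothly to all $t<t_*$. We first show that on $[0,t_*)$ the numbers
\begin{equation}\label{eq:bounds}
|\mu_i|,\qquad |h|,\qquad \im\mu_1,\qquad |\delta|
\end{equation}
are bounded above and bounded away from zero.

The homotopy is smooth on the compact set $Y\times[0,1]$. So the $|\mu_i|$ and $\int_Y\lambda\wedge\omega^3$ are bounded above, and by Lemma \ref{lem:expansion} so is $|h|$. The product \eqref{eq:conserved} is a non-zero constant, by Lemma \ref{lem:conserved}. Therefore $|h|$ and the $|\mu_i|$ are bounded away from zero. The classes $[\omega]$ and $c_1(\ell_1)$ are constant and non-zero, so by \eqref{eq:class} the number $\im(\mu_1^{-1})$ is a fixed non-zero multiple of $h$. Hence $\im\mu_1$ is bounded away from zero. Finally, $|\delta|=|h\,\mu_3|\,\im\mu_1$ by the definition of $h$.

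It follows that at $t_*$ the eigenvalues of $A$ are constant and not all real. So the structure is split, and $E_i$, $\sigma_i$, $\Psi$ are smooth in $t$ on $[0,t_*]$. The hyperdeterminant of $\Psi$ at $t_*$ is $\lim\delta^2\neq0$. By Remark \ref{rmk:hyperdet}, the forms $\Psi_\pm$ extend smoothly to $t_*$. Thus $(\omega_{t_*},\lambda_{t_*})$ is of flag type.

Near any point of $Y$, we can now choose the basic forms $x_i,y_i$ smoothly in $t$, for $t\le t_*$ close to $t_*$. By \eqref{eq:structure}, the coefficients of $\vartheta_3$ in this coframe are, up to sign, coefficients of $dx_3$ or $dy_3$. So the connections on $\ell_3$ extend smoothly to $t_*$. By continuity and \eqref{eq:K3}, the limit connection satisfies the hypotheses of Lemma \ref{lem:expansion}, with $\lim h\neq0$. Hence the Reeb flow at $t_*$ is Anosov.
\end{proof}

\begin{cor}\label{cor:hprinciple}
The SHS $(\omega^0,\lambda^0)$ and $(\omega^{\pi/2},\lambda^{\pi/2})$ of Example \ref{ex:main} are not stably homotopic, although $\omega^0$ and $\omega^{\pi/2}$ are joined by a path of cohomologous Hamiltonian structures.
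\end{cor}

\begin{proof}
The path is $\omega^s$. The Reeb flow of $(\omega^{\pi/2},\lambda^{\pi/2})$ is periodic, hence not Anosov, so Theorem \ref{thm:rigid} applies.
\end{proof}

\begin{rmk}[Relation between the two theorems]
All closed orbits of an Anosov flow are non-degenerate. So the stable homotopy class of Theorem \ref{thm:rigid} consists entirely of Morse--Bott structures. This shows that Corollary \ref{cor:MB} does not extend to all stable homotopy classes.
\end{rmk}

\begin{rmk}[Comparison with the literature]
Cieliebak, Frauenfelder and Paternain exploited the rigidity of invariant 2-forms of Anosov flows to produce Hamiltonian structures which are \emph{not} stable \cite{CFPa}\cite{CFPb}. Invariant connections built from a smooth Anosov splitting, and the vanishing of invariant tensors of non-zero weight, go back to Kanai \cite{Kanai} and to Benoist, Foulon and Labourie \cite{BFL}. In those two works the Anosov property and the smoothness of the splitting are hypotheses. Here the splitting is read off from the 1-jet of the pair $(\omega,d\lambda)$, and this is what allows us to recover the Anosov property in the limit, in Claim 2.
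\end{rmk}

\appendix

\section{Proof of Lemma \ref{lem:structure}}\label{app:proof}

In this appendix we omit the wedge symbol. The function $\delta$ is invariant, hence constant.

\emph{The equations \eqref{eq:structure}.} By \eqref{eq:lines}, each of the six line bundles is of the form $\ell_1^p\otimes\ell_2^q$. The weights $(p,q)$ of $x_1,x_2,x_3$ are $(1,0)$, $(0,1)$, $(-1,-1)$, and those of $y_1,y_2,y_3$ are their opposites.

The form $dx_i$ is basic, and its class modulo the ideal generated by $x_i$ depends tensorially on $x_i$. So each coefficient of this class is an invariant section of some $\ell_1^p\otimes\ell_2^q$. By Lemma \ref{lem:vanishing}, a product of two coframe elements can occur only if their weights add up to the weight of $x_i$. The only such product is $y_jy_k$. The same argument applies to $y_i$. Thus
$$dx_i=\vartheta_i\,x_i+p_i\,y_jy_k,\qquad dy_i=\vartheta_i'\,y_i+q_i\,x_jx_k$$
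for functions $p_i,q_i$ and basic 1-forms $\vartheta_i,\vartheta_i'$. Here $\vartheta_i$ is determined modulo $x_i$, and $\vartheta_i'$ modulo $y_i$. The equation $d\sigma_i=\Psi$ reads
$$(\vartheta_i+\vartheta_i')\,x_iy_i+p_i\,y_1y_2y_3-q_i\,x_1x_2x_3=x_1x_2x_3+\delta\,y_1y_2y_3 .$$
Hence $p_i=\delta$, $q_i=-1$, and $\vartheta_i+\vartheta_i'$ is a combination of $x_i$ and $y_i$. So there is a unique choice with $\vartheta_i'=-\vartheta_i$.

Replacing $(x_i,y_i)$ by $(f_ix_i,f_i^{-1}y_i)$, for basic functions with $f_1f_2f_3=1$, replaces $\vartheta_i$ by $\vartheta_i+df_i/f_i$. So we obtain a connection on $\ell_i$, with curvature $K_i=d\vartheta_i$. Since $\vartheta_i(R)=0$, invariant local sections are parallel along Reeb orbits.

\emph{The equation \eqref{eq:dPsi}.} Put $\vartheta:=\vartheta_1+\vartheta_2+\vartheta_3$ and $e:=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1$. Using \eqref{eq:structure} and $x_jx_ky_jy_k=-\sigma_j\sigma_k$, we find
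$$d\Psi_+=\vartheta\,\Psi_+-\delta\, e,\qquad d\Psi_-=-\vartheta\,\Psi_-+\delta\, e .$$
As $\Psi$ is closed, $\vartheta\,(\Psi_+-\Psi_-)=0$. This forces $\vartheta=0$, and \eqref{eq:dPsi} follows.

\emph{The equation \eqref{eq:curvature}.} Differentiate \eqref{eq:structure}, using $\vartheta=0$. The terms containing the $\vartheta$'s undifferentiated cancel, and we are left with
$$\big(K_i+\delta(\sigma_j+\sigma_k)\big)\,x_i=0,\qquad \big(K_i+\delta(\sigma_j+\sigma_k)\big)\,y_i=0 .$$
So $K_i=g_i\,\sigma_i-\delta(\sigma_j+\sigma_k)$ for a function $g_i$. Finally, $\sum K_i=d\vartheta=0$ gives $g_i=2\delta$. \qed

\end{document}
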